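\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{define}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}
\newcommand{\PL}{\mathbb{P}_L}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sD}{\mathsf{D}}
\allowdisplaybreaks

\begin{document}
\title[2D MHD system with unequal diffusivities and rough noise]{The two-dimensional magnetohydrodynamics system with unequal diffusivities forced by space-time white noise and rougher noise}
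\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional magnetohydrodynamics system forced by $\theta<\frac12$ derivatives of space-time white noise has a unique global solution, for all positive viscosities and resistivities and all correlations between the two forces. Yamazaki (2023, arXiv:2308.09692) treated $\theta=0$ with equal diffusivities and independent forces. The exponent $\frac12$ is optimal in our class of forces: at $\theta=\frac12$ the regularized solutions need not converge in law. We also obtain Gaussian bounds uniformly in time and, for non-degenerate noise, exponential mixing. For space-time white noise, the critical exponent of Gaussian integrability of the stationary magnetic potential equals the resistivity. The proofs rest on a path-wise energy estimate with a corrector that is transported by the solution.
\end{abstract}
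\maketitle

\section{Introduction}
\subsection{Motivation from physics and mathematics}
The magnetohydrodynamics (MHD) system couples the velocity of a conducting fluid to the magnetic field that it carries. The ratio of the two diffusivities, the magnetic Prandtl number, is tiny in liquid metals and huge in interstellar plasma. Renormalization group studies of MHD turbulence, such as \cite{FSP82}, stir both fields by Gaussian forces that are white in time and have power-law spectra. A flat spectrum gives space-time white noise (STWN).

In the two-dimensional (2D) case, a flat or increasing spectrum makes the energy of the solution infinite, and the classical proof of global existence breaks down. We ask how rough the forces may be, at an arbitrary magnetic Prandtl number, and whether the solution reaches a statistical equilibrium.

\subsection{Main equations}
We work on $\mathbb{T}^2=(\mathbb{R}/2\pi\mathbb{Z})^2$ with normalized Lebesgue measure. Let $\PL$ be the Leray projection onto mean-zero, divergence-free fields. A pair $U=(u,b)$ of vector fields is \emph{solenoidal} if $\PL U=U$, and $\HH$ is the space of solenoidal pairs in $L^2$. For mean-zero $g$ we set $\|g\|_{H^a}^2\triangleq\sum_k|k|^{2a}|\hat g(k)|^2$.

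Let $\xi=(\xi_u,\xi_b)$ be the projection by $\PL$ of two independent vector-valued STWNs, i.e., the white noise on $L^2(\mathbb{R}_+;\HH)$, defined on its canonical space $(\Omega,\mathcal F,\mathbb{P})$. Let $\sigma$ be a Fourier multiplier whose symbol $\sigma(k)\in\mathbb{C}^{2\times2}$ acts on the index set $\{u,b\}$ and satisfies $\sigma(-k)=\overline{\sigma(k)}$. With $|\cdot|$ the operator norm, set
\[
[\sigma]_\theta\triangleq\sup_{k\neq0}|k|^{-\theta}|\sigma(k)|.
\]
STWN corresponds to $\sigma=\Id$. For $\nu_u,\nu_b>0$ and a solenoidal perturbation $\zeta$, we consider
\begin{subequations}\label{MHD}
\begin{align}
\partial_tu+\PL\big((u\cdot\nabla)u-(b\cdot\nabla)b\big)&=\nu_u\Delta u+(\sigma\xi)_u+\zeta_u,\\
\partial_tb+\PL\big((u\cdot\nabla)b-(b\cdot\nabla)u\big)&=\nu_b\Delta b+(\sigma\xi)_b+\zeta_b,
\end{align}
\end{subequations}
with $U(0)=U^{\rm in}$. We define
\[
\sD\triangleq\diag(\nu_u,\nu_b),\quad L\triangleq\partial_t-\sD\Delta,\quad P_t\triangleq e^{t\sD\Delta},\quad \cI g(t)\triangleq\int_0^tP_{t-s}g(s)\,ds,
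\]
and, with $\divergence Q\triangleq\sum_i\partial_iQ_i$,
\[
Q_i(U,U')\triangleq(u_iu'-b_ib',\ u_ib'-b_iu'),\qquad B(U,U')\triangleq-\PL\divergence Q(U,U').
\]
We write $B_s(U,U')\triangleq B(U,U')+B(U',U)$, and define $Q_s$ likewise. Then \eqref{MHD} reads $LU=B(U,U)+\sigma\xi+\zeta$.

\subsection{Previous works}
We first recall the structure on which global results for the MHD system depend.

\begin{remark}\label{structure}
In the Els\"asser variables $U^\pm\triangleq u\pm b$ of \cite{E50}, a solenoidal $U$ satisfies
\begin{equation}\label{Els}
(\divergence Q(U,U'))^\pm=(U^\mp\cdot\nabla)U'^{\pm}.
\end{equation}
Hence the nonlinearity conserves $\|U\|_{L^2}^2$. It also transports the mean-zero potential $a$ defined by $b=\nabla^\perp a$, and so conserves $\|a\|_{L^2}^2=\|b\|_{H^{-1}}^2$. It does not conserve enstrophy.
\end{remark}

The deterministic 2D theory is in \cite{ST83}, and ergodicity for spatially regular noise in \cite{BD07}. For the 2D Navier--Stokes equations forced by STWN, Da Prato and Debussche \cite{DD02} obtained global solutions from the invariance of the Gaussian enstrophy measure. Hairer and Rosati \cite{HR24} gave a path-wise proof, which uses a frequency cutoff that grows with the energy and yields a double exponential bound. Hairer and Zhao \cite{HZ24} obtained bounds uniform in time, tails of order $e^{-c\sqrt R}$, and exponential mixing. They assume that the noise is no rougher than STWN and is weak at high frequencies, and they ask whether the smallness is needed.

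Yamazaki \cite{Y23} extended \cite{HR24} to \eqref{MHD} with $\sigma=\Id$ and $\nu_u=\nu_b$, for data in $\cC^{-1+\kappa}$ or $L^2$. His paracontrolled ansatz fails when $\nu_u\neq\nu_b$ (see \cite[Remark 4.2]{Y23}), and his bound grows in time. The same program has since been carried out for a Burgers equation \cite{Y25a} and for the Navier--Stokes equations with Lions' exponent \cite{Y25b}. We know of no earlier global well-posedness result for \eqref{MHD} with STWN and $\nu_u\neq\nu_b$, or with rougher noise, and of no earlier ergodic theorem for it with STWN.

\section{Statement of main results and new ideas}
Except in Theorem \ref{sharp} and its proof, we assume
\[
0\leq\theta<\alpha<\beta<\tfrac12,\qquad[\sigma]_\theta<\infty,\qquad\gamma\triangleq\tfrac18(1-2\theta).
\]
For finitely supported $\sigma$, the \emph{enhanced noise} $\Xi[\sigma]=(X,Y,Z)$ is
\[
X\triangleq\cI(\sigma\xi),\qquad Y\triangleq\cI B(X,X),\qquad Z\triangleq\cI B_s(X,Y).
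\]
With $\cC^a\triangleq B^a_{\infty,\infty}$, we measure it by
\[
\|\Xi\|_T\triangleq\|X\|_{C_T\cC^{-\alpha}}+\|X\|_{C^\beta_T\cC^{-\alpha-2\beta}}+\|(Y,Z)\|_{C^\gamma([0,T]\times\mathbb{T}^2)}+\|Z\|_{C_T\cC^\beta}.
\]
In general we set $\sigma^n\triangleq\sigma1_{\{|k|\leq n\}}$.

\begin{proposition}\label{noise}
Outside a null set $\mathcal N$, the sequence $\Xi[\sigma^n]$ converges to a limit $\Xi=\Xi[\sigma]$ in $\|\cdot\|_T$ for all $T,\alpha,\beta$. The variable $\|\Xi\|_T$ has all moments, and $\mathbb{P}(\|\Xi\|_T<\epsilon)>0$ for every $\epsilon>0$. If $\sup_m[\sigma_m]_\theta<\infty$ and $\sigma_m\to\sigma$ pointwise, then $\|\Xi[\sigma_m]-\Xi[\sigma]\|_T\to0$ in probability.
\end{proposition}

\begin{define}
For $p\in[4,\infty)$ let $\frac1{r_p}\triangleq\frac12-\frac1p$ and $\frac1{s_p}\triangleq\frac1{r_p}+\frac14$. Let $\cB_p$ be the space of solenoidal pairs in the critical space $B^{-1+2/p}_{p,r_p}$, and let
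\[
S^p_T\triangleq L^{r_p}_TL^p,\qquad E^p_T\triangleq S^p_T\cap L^{s_p}_TB^\beta_{p,2}.
\]
We call $U=X+Y+v$ a \emph{mild solution} of \eqref{MHD} on $[0,T]$ if $v\in E^p_T$ and
\begin{equation}\label{rem}
v=F+\cI\big[B_s(X,v)+B(Y+v,Y+v)\big],
\end{equation}
where $F=P_tU^{\rm in}+Z+\cI\zeta$.
\end{define}

For finitely supported $\sigma$, expanding $B(U,U)$ shows that this is the usual mild formulation, with no counterterm. We denote by $U^n$ the solution with $\sigma^n$ in place of $\sigma$.

\begin{theorem}\label{global}
Let $\nu_u,\nu_b>0$, and let $[\sigma]_\theta<\infty$ for some $\theta<\frac12$. Outside $\mathcal N$ the following holds. For every $p\in[4,\infty)$, every $U^{\rm in}\in\cB_p$, and every $\zeta$ such that $\cI\zeta\in C([0,\infty);\cC^\beta)$ for some $\beta\in(\theta,\frac12)$, the system \eqref{MHD} has a unique mild solution $U$ on $[0,\infty)$. Moreover, $U^n\to U$ in $C_T\cB_p$ for all $T>0$.
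\end{theorem}

We have $\HH\subset\cB_4$, and solenoidal data in $\cC^{-1+\kappa}$ belong to $\cB_p$ for $p>2/\kappa$. The perturbations in \cite{Y23} satisfy $\cI\zeta\in C([0,\infty);\cC^{2\kappa})$. Thus the case $\sigma=\Id$, $\nu_u=\nu_b$ covers the data and forces of \cite[Theorems 2.2 and 2.3]{Y23}.

For the long-time behavior we work in $\cB\triangleq\cB_4$ and use a variant of the functional of \cite{HZ24}:
\[
\cV_\delta(U)\triangleq\inf\{\|w\|_{L^2}:\ w\in\HH,\ \|U-w\|_{\cB}\leq\delta\},\qquad\delta\in(0,1].
\]
It is finite, convex and continuous on $\cB$, and $\|U\|_\cB\lesssim1+\cV_1(U)\leq1+\cV_\delta(U)$. Set
\[
\kappa_0\triangleq\inf_{k\neq0}|k|^2\,|\sD^{-1/2}\sigma(k)|^{-2}>0.
\]

\begin{theorem}\label{ergodic}
Under the hypotheses of Theorem \ref{global} with $\zeta=0$, the solutions define a Feller semigroup $\mathcal P_t$ on $\cB$.
\begin{enumerate}
\item For every $\kappa\in(0,\kappa_0)$ there are $\delta,c,C>0$ such that
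\[
\mathbb{E}\exp\big(\kappa\cV_\delta(U(t))^2\big)\leq C\exp\big(Ce^{-ct}\cV_\delta(U^{\rm in})^2\big)\qquad\forall\,t\geq1,\ U^{\rm in}\in\cB.
\]
An invariant probability measure exists, and every such measure $\mu$ satisfies $\int\exp(\kappa\cV_1^2)\,d\mu<\infty$ for all $\kappa<\kappa_0$.
\item If $\sup_k|\sigma(k)^{-1}|<\infty$, then $\mu$ is unique and, for some $\delta,c,C>0$,
\[
\|\mathcal P_t(U^{\rm in},\cdot)-\mu\|_{\rm TV}\leq Ce^{-ct}\big(1+\cV_\delta(U^{\rm in})^2\big)\qquad\forall\,t\geq0,\ U^{\rm in}\in\cB.
\]
\item If $\sigma=\Id$, then $\int\exp(\kappa\|b\|_{H^{-1}}^2)\,d\mu$ is finite for $\kappa<\nu_b$ and infinite for $\kappa>\nu_b$.
\end{enumerate}
\end{theorem}

For STWN, $\kappa_0=\min\{\nu_u,\nu_b\}$, so (3) shows that the constant $\kappa_0$ in (1) is optimal when $\nu_b\leq\nu_u$. With no magnetic noise and $b^{\rm in}=0$, part (1) removes the smallness assumption from the existence theorem of \cite{HZ24} and gives Gaussian tails.

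\begin{theorem}\label{sharp}
For all $\nu_u,\nu_b,T>0$ there exist $\sigma$ with $[\sigma]_{1/2}<\infty$, a smooth $U^{\rm in}$, and a smooth pair $\varphi$ such that, for $\zeta=0$, the variables $\int_0^T\langle U^n(t),\varphi\rangle\,dt$ do not converge in law.
\end{theorem}

\begin{remark}
Thus Theorem \ref{global} is false for every $\theta\geq\frac12$. The system is locally subcritical for all $\theta<1$, and our counterexample uses correlated forces. We do not settle global well-posedness for $\frac12\leq\theta<1$ when the forces are independent, or when a counterterm is added.
\end{remark}

\begin{remark}
We describe the new ideas and the borrowed ones.
\begin{enumerate}
\item The obstacle to an energy estimate is the term $B(v,X)$. In \cite{HR24,Y23} it is removed by a corrector that is linear in $v$. The product of that corrector with $v$ is quadratic, which forces the cutoff to grow with the energy. Our corrector is transported by $v$, and therefore has an $L^\infty$-bound independent of $v$. All errors are then at most linear in $v$, and the cutoff depends only on the noise. Adapting rough objects to the solution is also a theme of \cite{BC24}. Our commutator is of the type used in \cite{CET94}.
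\item When $\nu_u\neq\nu_b$, diffusion couples $U^+$ and $U^-$ at top order, and there is no maximum principle. On a thin frequency annulus, however, $-\sD\Delta$ is close to a constant matrix that is diagonally dominant in the Els\"asser variables. This restores $L^q$-bounds uniformly in the drift (Lemma \ref{transport}).
\item As a result, every solution is shadowed by a finite-energy solution of the deterministic system, with a relatively small force (Proposition \ref{shadow}). As in \cite{HZ24}, the low frequencies of the noise are left in the finite-energy part. Gaussian tails then follow from isoperimetry, in the manner of \cite{FO10}.
\item At $\theta=\frac12$, one dyadic shell of correlated noise exerts a mean force proportional to $\partial_1b$. A related counterterm was found perturbatively for a one-dimensional model in \cite{BBR99}.
\end{enumerate}
\end{remark}

Section \ref{prelim} collects preliminaries. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three theorems. The Appendix contains the local theory and the proof of Proposition \ref{noise}.

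\section{Preliminaries}\label{prelim}
\subsection{Notations and assumptions}
A subscript $T$ refers to the time interval $[0,T]$, and $L^q_{T,x}\triangleq L^q_TL^q$. Implicit constants may depend on $\nu_u,\nu_b$, the exponents, and an upper bound for $T$. We set $\underline\nu\triangleq\min\{\nu_u,\nu_b\}$ and $\cE_T\triangleq C_T\HH\cap L^2_TH^1$. The space $\cE_T$ embeds in $E^4_T$.

Suppose that $W\in L^4_{T,x}$ solves $LW=B(W,W)+g$, with $W(0)\in\HH$ and solenoidal $g\in L^2_TH^{-1}$. The right side lies in $L^2_TH^{-1}$, so $W\in\cE_T$, and $W$ satisfies the balance laws for the two quantities of Remark \ref{structure}. In particular,
\begin{equation}\label{energy}
\|W\|_{\cE_T}\lesssim\|W(0)\|_{L^2}+\|g\|_{L^2_TH^{-1}}.
\end{equation}

\subsection{Besov spaces and Bony's paraproducts}
We use the following standard facts (see \cite[Chapter 2]{BCD11}). For $0<a<a'$ and $p\in[1,\infty]$,
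\begin{equation}\label{bony}
\|g\prec X\|_{B^{-a}_{p,\infty}}\lesssim\|X\|_{\cC^{-a}}\|g\|_{L^p},\qquad
\|gX-g\prec X\|_{B^{a'-a}_{p,\infty}}\lesssim\|X\|_{\cC^{-a}}\|g\|_{B^{a'}_{p,\infty}}.
\end{equation}
For real $a<a'$ and $p\leq p'$,
\begin{equation}\label{heat}
\|P_t\PL g\|_{B^{a'}_{p',1}}\lesssim t^{-\frac{a'-a}2-\frac1p+\frac1{p'}}\|g\|_{B^a_{p,\infty}}.
\end{equation}
By the Schauder estimates, $\cI$ maps $L^\infty_TB^{a-2}_{p,\infty}$ into $L^\infty_TB^a_{p,\infty}$. It also maps $L^q_T\cC^{a-2}$ into the parabolic H\"older space of order $a-\frac2q$, when this number lies in $(0,1)$. Finally, the heat characterization of Besov spaces and \eqref{heat} give
\begin{equation}\label{trace}
\|P_tU\|_{S^p_1}\approx\|U\|_{\cB_p},\qquad\|P_tU\|_{E^p_T}\lesssim\|U\|_{\cB_p}.
\end{equation}

\begin{lemma}\label{drift}
If $A$ is solenoidal with spectrum in $\{|k|\approx N\}$, then
\[
\|B(A,g)\|_{H^{-1}}\lesssim N^{-a}\|A\|_{L^\infty}\|g\|_{H^a}\qquad\forall\,a\in[0,1].
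\]
Consequently, $\|B(X,g)\|_{H^{-1}}\lesssim\|X\|_{\cC^{-\alpha}}\|g\|_{H^\beta}$ for solenoidal $X$.
\end{lemma}

\begin{proof}
The case $a=0$ is immediate. For $a=1$, write each field of $A$ as $\nabla^\perp\Psi$ with $\|\Psi\|_{L^\infty}\lesssim N^{-1}\|A\|_{L^\infty}$, and use $\nabla^\perp\Psi\cdot\nabla g=\nabla^\perp\cdot(\Psi\nabla g)$. Interpolation gives the other cases. The last claim follows by summing over dyadic blocks, since $\alpha<\beta$.
\end{proof}

\subsection{Local theory}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{linear}
Let $p,q\in[4,\infty)$, $X\in C_T\cC^{-\alpha}$, $A,A'\in S^q_T$, and $F\in E^p_T$. The equation
\[
z=F+\cI\big[B_s(X,z)+B(A,z)+B(z,A')\big]
\]
has a unique solution in $E^p_T$, and $\|z\|_{E^p_T}\leq C\|F\|_{E^p_T}$. Here $C$ depends only on upper bounds for $T$ and the norms of $X,A,A'$. If also $F\in E^{p'}_T$ for some $p'\in[4,\infty)$, then $z\in E^{p'}_T$.
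\end{lemma}

\begin{lemma}\label{local}
Consider \eqref{rem} with data $(X,Y,F)\in C_T\cC^{-\alpha}\times L^\infty_{T,x}\times E^p_T$.
\begin{enumerate}
\item There is a unique maximal solution $v$. If its $S^p$-norm stays bounded up to the maximal time, then $v\in E^p_T$ and $v-F\in C_T\cB_p$.
\item Suppose that $v\in E^p_T$, and that $\|v\|_{S^p_T}$ and the norm of the data are at most $R$. There are $\iota,C>0$, depending only on $R,T$, such that all data $(X',Y',F')$ at distance $d\leq\iota$ have a solution $v'\in E^p_T$, with
\[
\|(v-F)-(v'-F')\|_{E^p_T\cap C_T\cB_p}\leq Cd.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{global}}\label{s4}
We start with a decomposition into thin annuli. Take $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb{Z}}\psi(\cdot-j)=1$. Take $\phi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$, and $\chi\in C_c^\infty(-3,3)$ equal to one on $[-2,2]$. For $\tau\in(0,1]$ and $j\geq0$ set
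\[
N_j\triangleq e^{\tau j},\qquad\psi_j(k)\triangleq\psi\big(\tau^{-1}\ln(|k|/N_j)\big),
\]
and define $\phi_j,\chi_j$ likewise. Then $\sum_{j\geq0}\psi_j(k)=1$ for $|k|\geq1$. We identify symbols with their multipliers and set
\[
m_j\triangleq N_j^2+(|k|^2-N_j^2)\chi_j,\qquad\Phi_j\triangleq\PL\phi_j,\qquad\text{so that }\ \Phi_jm_j=-\Delta\Phi_j.
\]

\begin{lemma}\label{transport}
There is $\tau=\tau(\nu_u,\nu_b)$ with the following property. Let $A$ be solenoidal, let $A$ and $g$ be integrable in time with values in $C^\infty$, and let $z(0)$ be smooth. Then the solution of
\[
\partial_tz+\divergence Q(A,z)+\sD m_jz=g
\]
satisfies, uniformly in $A$, $j$ and $q\in[1,\infty]$,
\[
\|z(t)\|_{L^q}\lesssim e^{-\underline\nu N_j^2t/2}\|z(0)\|_{L^q}+\int_0^te^{-\underline\nu N_j^2(t-s)/2}\|g(s)\|_{L^q}\,ds.
\]
\end{lemma}

\begin{proof}
The function $\omega(k)\triangleq(|k|^2-1)\chi(\tau^{-1}\ln|k|)$ on $\mathbb{R}^2$ is supported in a set of area $\lesssim\tau$, and satisfies $|\omega|\lesssim\tau$ and $|\Delta\omega|\lesssim\tau^{-1}$. The Cauchy--Schwarz inequality and Plancherel's theorem give, for all $R>0$,
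\[
\|\check\omega\|_{L^1}\lesssim R\|\omega\|_{L^2}+R^{-1}\|\Delta\omega\|_{L^2}\lesssim R\tau^{3/2}+R^{-1}\tau^{-1/2}.
\]
Take $R=\tau^{-1}$. By scaling, $m_j-N_j^2$ has norm at most $C\tau^{1/2}N_j^2$ on every $L^q$.

Let $\nu_\pm\triangleq\frac12(\nu_u\pm\nu_b)$. By \eqref{Els},
\[
(\partial_t+A^\mp\cdot\nabla+\nu_+N_j^2)z^\pm=-\nu_-N_j^2z^\mp-(m_j-N_j^2)(\nu_+z^\pm+\nu_-z^\mp)+g^\pm.
\]
This is a bounded perturbation of two transport equations, so Picard iteration gives a unique solution. The flows of $A^\pm$ preserve measure. Hence $y\triangleq\|z^+\|_{L^q}+\|z^-\|_{L^q}$ satisfies
\[
y(t)\leq e^{-\nu_+N_j^2t}y(0)+\int_0^te^{-\nu_+N_j^2(t-s)}\Big[(|\nu_-|+C\tau^{1/2})N_j^2\,y(s)+C\|g(s)\|_{L^q}\Big]ds.
\]
Since $\nu_+-|\nu_-|=\underline\nu$, we choose $C\tau^{1/2}\leq\underline\nu/2$ and apply Gronwall's inequality.
\end{proof}

We fix this $\tau$. Let $T\leq2$, let $\Xi$ be any solenoidal triple with $1+\|\Xi\|_2\leq M$, and let $v\in E^4_T$ be solenoidal. We use the weaker norm
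\[
\|v\|_*\triangleq\|v\|_{L^4_{T,x}}+\|v\|_{L^2_TH^\beta}.
\]
Let $X_j\triangleq\psi_jX$, extended to negative times by $X_j(0)$. Let $X_{j,n}(t)$ be its average over $[t-2^{-n}N_j^{-2},t]$, and set
\[
n_j\triangleq\lceil\log_2N_j\rceil,\qquad\bar X_j\triangleq X_{j,n_j},\qquad\epsilon_j\triangleq MN_j^{\alpha-\beta}.
\]
We have $\|X_j\|_{L^\infty_{T,x}}\lesssim MN_j^\alpha$ and $\|X_j\|_{C^\beta_TL^\infty}\lesssim MN_j^{\alpha+2\beta}$. Therefore
\begin{equation}\label{avg}
\|X_j-X_{j,n}\|_{L^\infty_{T,x}}\lesssim MN_j^\alpha2^{-n\beta},\qquad
\|\partial_tX_{j,n}\|_{L^\infty_{T,x}}\lesssim MN_j^{\alpha+2}2^{n(1-\beta)}.
\end{equation}
In particular,
\begin{equation}\label{barX}
\|X_j-\bar X_j\|_{L^\infty_{T,x}}\lesssim\epsilon_j,\qquad\|\bar X_j\|_{L^\infty_{T,x}}\lesssim\epsilon_jN_j^\beta.
\end{equation}
Let $g_{(j)}$ denote a standard spatial mollification of $g$ at scale $N_j^{-1}$. The \emph{corrector} $\tilde V_j$ is the solution of
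\begin{equation}\label{corr}
\partial_t\tilde V_j+\divergence Q(v_{(j)},\tilde V_j+\bar X_j)+\sD m_j\tilde V_j=0,\qquad\tilde V_j(0)=0.
\end{equation}

\begin{proposition}\label{corrector}
The corrector satisfies
\begin{subequations}
\begin{align}
\|\tilde V_j\|_{L^2_{T,x}}&\lesssim\epsilon_jN_j^{\beta-1}\|v\|_*,&\|\tilde V_j\|_{L^\infty_TL^4}&\lesssim\epsilon_j\|v\|_*,\label{c1}\\
\|\tilde V_j\|_{L^\infty_{T,x}}&\lesssim\epsilon_jN_j,&\|\tilde V_j\|_{L^4_{T,x}}&\lesssim\epsilon_j\|v\|_*^{1/2}.\label{c2}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Write $N=N_j$. For $y$ with spectrum in the support of $\psi_j$, let $\Gamma y$ solve \eqref{corr} with $y$ in place of $\bar X_j$. The map $\Gamma$ is linear. Lemma \ref{transport} with $g=-\divergence Q(v_{(j)},y)$ gives
\begin{equation}\label{G1}
\|\Gamma y\|_{L^2_{T,x}}\lesssim N^{-1}\|y\|_{L^\infty_{T,x}}\|v\|_{L^2_{T,x}},\qquad
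\|\Gamma y\|_{L^\infty_TL^4}\lesssim N^{-1/2}\|y\|_{L^\infty_{T,x}}\|v\|_{L^4_{T,x}}.
\end{equation}
Together with \eqref{barX}, this proves \eqref{c1}. We may also apply the lemma to $\Gamma y+y$, for which $g=(\partial_t+\sD m_j)y$. This gives a bound that does not involve $v$:
\begin{equation}\label{G2}
\|\Gamma y\|_{L^\infty_{T,x}}\lesssim\|y\|_{L^\infty_{T,x}}+N^{-2}\|\partial_ty\|_{L^\infty_{T,x}}.
\end{equation}
Now write $\bar X_j=\sum_{n=0}^{n_j}y_n$, with $y_0=X_{j,0}$ and $y_n=X_{j,n}-X_{j,n-1}$. By \eqref{avg}, \eqref{G1} and \eqref{G2},
\[
\|\Gamma y_n\|_{L^2_{T,x}}\lesssim MN^{\alpha-1}2^{-n\beta}\|v\|_*,\qquad\|\Gamma y_n\|_{L^\infty_{T,x}}\lesssim MN^\alpha2^{n(1-\beta)}.
\]
Interpolation gives $\|\Gamma y_n\|_{L^4_{T,x}}\lesssim MN^{\alpha-\frac12}2^{n(\frac12-\beta)}\|v\|_*^{1/2}$. Summing over $n\leq n_j$ proves \eqref{c2}.
\end{proof}

The following deterministic estimate is the core of the paper.

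\begin{proposition}\label{shadow}
For every $\varepsilon\in(0,1]$ there is $\delta\in(0,1]$ with the following property. Let $T\leq2$ and $1+\|\Xi\|_2\leq M$, and suppose that $v\in E^4_T$ solves \eqref{rem} with
\[
F=P_t(w+y)+Z+H+\cI f.
\]
Here $w\in\HH$ and $\|y\|_\cB\leq\delta$, while $H\in C([0,2];\cC^\beta)$ and $f\in L^2_TH^{-1}$ are solenoidal. Set $\Lambda\triangleq\|w\|_{L^2}+\|f\|_{L^2_TH^{-1}}$. Then there are $W\in\cE_T$ and $e$ such that
\begin{gather}
LW=B(W,W)+f+e,\label{Weq}\\
\|W(0)-w\|_{L^2}+\|v-P_ty-W\|_{C_TL^2}+\|e\|_{L^2_TH^{-1}}\leq\varepsilon\Lambda+K,\label{small}\\
\|W\|_{\cE_T}+\|v\|_*\leq C\Lambda+K.\label{L4}
\end{gather}
The constant $K$ depends only on $\varepsilon$, $M$ and $H$. If $H=0$, then $K\leq C_\varepsilon M^m$ for a fixed exponent $m$.
\end{proposition}

\begin{proof}
Below, $C$ and implicit constants do not depend on $\delta$ or $M$. The constant $K$ may grow from line to line.

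\emph{Step 1: the decomposition.} Let $J\geq0$ be the least integer such that
\[
\rho\triangleq\sum_{j\geq J}\epsilon_j\leq\frac\delta M.
\]
Then $N_J\lesssim(M^2/\delta)^{1/(\beta-\alpha)}$. Set $\bar X\triangleq\sum_{j\geq J}\bar X_j$ and $V\triangleq\sum_{j\geq J}\Phi_j\tilde V_j$. Since $2\beta<1$, Proposition \ref{corrector} gives
\begin{equation}\label{V}
\|V\|_*+\|V\|_{C_TL^4}\lesssim\rho\|v\|_*,\qquad\|V\|_{L^4_{T,x}}\lesssim\rho\|v\|_*^{1/2}.
\end{equation}
The function $A\triangleq\sum_{j<J}X_j+Y+Z+H$ is continuous on $[0,2]\times\mathbb{T}^2$. Mollify it in space and time to obtain a solenoidal $\bar A$ with
\[
\|A-\bar A\|_{L^\infty}\leq\delta,\qquad\|\bar A\|_{C^2([0,2]\times\mathbb{T}^2)}\leq K.
\]
If $H=0$, the H\"older norm of $A$ of order $\min\{\beta,\gamma\}$ is polynomial in $M$, and hence so is $K$. Define
\[
R\triangleq P_ty+Z+H-\bar A+V,\quad W\triangleq v-R,\quad G\triangleq\sum_{j\geq J}(X_j-\bar X_j)+P_ty+A-\bar A.
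\]
Then $W(0)=w+\bar A(0)$ and
\begin{equation}\label{split}
X+Y+v=\bar X+V+G+W.
\end{equation}
By \eqref{trace}, \eqref{barX} and \eqref{V},
\begin{equation}\label{GR}
\|G\|_{L^4_{T,x}}\lesssim\delta,\qquad\|R\|_*\leq K+C\rho\|v\|_*,\qquad\|R\|_{L^4_{T,x}}\leq K+C\|v\|_*^{1/2}.
\end{equation}

The nonlinear term of \eqref{rem} equals
\[
B(v,X+Y+v)+B(X+Y,W+R)+B(Y,Y).
\]
Using \eqref{split} twice, we obtain \eqref{Weq} with $e=e_1+e_2+e_3+e_4$, where
\begin{align*}
e_1&\triangleq B(v,\bar X+V)-LV,& e_2&\triangleq B(\bar X+V,W),\\
e_3&\triangleq B(v,G)+B(G,W),& e_4&\triangleq B(X+Y,R)+B(Y,Y)+L\bar A.
\end{align*}

\emph{Step 2: the commutator.} Apply $\Phi_j$ to \eqref{corr}, and use $\Phi_jm_j=-\Delta\Phi_j$ and $\Phi_j\bar X_j=\bar X_j$. This gives
\[
e_1=\PL\divergence\sum_{j\geq J}C_j(v,\bar X_j+\tilde V_j),\qquad C_j(g,z)\triangleq\Phi_jQ(g_{(j)},z)-Q(g,\Phi_jz).
\]
The operator $\Phi_j$ is convolution with $\mathsf k_j=N_j^2\mathsf k(N_j\cdot)$, for a fixed matrix-valued Schwartz function $\mathsf k$. Thus
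\[
C_j(g,z)(x)=\int_{\mathbb{R}^2}Q\big(g_{(j)}(x-h)-g(x),\ \mathsf k_j(h)z(x-h)\big)\,dh.
\]
For $a\in[0,1]$ we have $\|g_{(j)}(\cdot-h)-g\|_{L^2}\lesssim(|h|+N_j^{-1})^a\|g\|_{H^a}$. Therefore
\begin{equation}\label{comm}
\|C_j(g,z)\|_{L^2}\lesssim N_j^{-a}\|g\|_{H^a}\|z\|_{L^\infty},\qquad\|C_j(g,z)\|_{L^2}\lesssim\|g\|_{L^4}\|z\|_{L^4}.
\end{equation}

\emph{Step 3: $W$ has finite energy.} So far we know that $\|W\|_*<\infty$. By \eqref{barX} and \eqref{comm} with $a=\beta$,
\begin{equation}\label{CX}
\sum_{j\geq J}\|C_j(v,\bar X_j)\|_{L^2_{T,x}}\lesssim\rho\|v\|_*.
\end{equation}
The series $\sum_jC_j(v,\tilde V_j)$ converges in $L^2_{T,x}$, by the second bounds in \eqref{comm} and \eqref{c2}. The terms $B(\bar X,W)$ and $B(X,R)$ lie in $L^2_TH^{-1}$ by Lemma \ref{drift}. Every other product in $e$ has both factors in $L^4_{T,x}$. Hence $e\in L^2_TH^{-1}$, so $W\in\cE_T$ and \eqref{energy} applies.

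\emph{Step 4: the estimate.} Write $C_j(v,\tilde V_j)=C_j(W,\tilde V_j)+C_j(R,\tilde V_j)$. For the first term we use \eqref{comm} with $a=1$, and for the second its $L^4$-version. By \eqref{c2} and \eqref{GR},
\[
\sum_{j\geq J}\|C_j(v,\tilde V_j)\|_{L^2_{T,x}}\lesssim\rho\|W\|_{\cE_T}+\rho\|v\|_*^{1/2}\big(K+\|v\|_*^{1/2}\big).
\]
This and \eqref{CX} control $e_1$. Lemma \ref{drift}, together with \eqref{barX}, \eqref{c2} and \eqref{GR}, gives
\begin{gather*}
\|e_2\|_{L^2_TH^{-1}}\lesssim\rho\|W\|_{\cE_T},\qquad\|e_3\|_{L^2_TH^{-1}}\lesssim\delta\big(\|v\|_*+\|W\|_{\cE_T}\big),\\
\|e_4\|_{L^2_TH^{-1}}\leq CM\rho\|v\|_*+K.
\end{gather*}
For small $\delta$, \eqref{GR} also gives $\|v\|_*\leq C\|W\|_{\cE_T}+K$. Since $M\rho\leq\delta$, we arrive at
\[
\|e\|_{L^2_TH^{-1}}\leq C\delta\|W\|_{\cE_T}+K\overset{\eqref{energy}}{\leq}C\delta\big(\Lambda+\|e\|_{L^2_TH^{-1}}\big)+K.
\]
For small $\delta$ this yields $\|e\|_{L^2_TH^{-1}}\leq C\delta\Lambda+K$, and then \eqref{L4}. Finally, $v-P_ty-W=Z+H-\bar A+V$. Thus \eqref{V} gives \eqref{small} once $C\delta\leq\varepsilon$.
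\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{global}]
Let $H=\cI\zeta$, and let $v$ be the maximal solution of Lemma \ref{local}. Suppose that its maximal time $T^*$ is finite. Choose $t_0\in(\max\{0,T^*-1\},T^*)$ with $v(t_0)\in L^p$, and take $t_0$ as the origin of time. Then $v$ solves \eqref{rem} with $F=P_tw+Z+H$, where $w=(v-Z-H)(t_0)\in\HH$. We view this as the linear equation
\begin{equation}\label{aslinear}
v=F+\cI B(Y,Y)+\cI\big[B_s(X,v)+B(Y+v,v)+B(v,Y)\big],
\end{equation}
whose free term belongs to $E^p\cap E^4$.

By Lemma \ref{linear} with $q=p$, the solution lies in $E^4$ on every compact subinterval of $[t_0,T^*)$. By \eqref{L4}, its norm in $S^4=L^4_{t,x}$ stays bounded up to $T^*$. By Lemma \ref{linear} with $q=4$, so does its $S^p$-norm. This contradicts Lemma \ref{local}(1). The convergence $U^n\to U$ follows from Proposition \ref{noise} and Lemma \ref{local}(2).
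\end{proof}

\section{Proof of Theorem \ref{ergodic}}\label{s5}
Let $U(t;x,\xi,f)$ be the solution with initial value $x\in\cB$ and an extra solenoidal force $f\in L^2_{\rm loc}H^{-1}$. It is global, by the preceding proof with $p=4$. Let $\vartheta_s$ be the time shift of the noise. For $h\in L^2(\mathbb{R}_+;\HH)$,
\begin{align}
U(t+s;x,\xi,f)&=U\big(t;U(s;x,\xi,f),\vartheta_s\xi,f(s+\cdot)\big),\label{flow}\\
U(t;x,\xi+h,0)&=U(t;x,\xi,\sigma h).\label{shift}
\end{align}
Both identities are clear for $\sigma^n$. By Lemma \ref{local}(2), they pass to the limit whenever the noises involved lie outside $\mathcal N$. The Markov property follows from \eqref{flow}, and the Feller property from Lemma \ref{local}(2).

\subsection{Proof of (1)}
For use in (3), we take $\lambda\geq0$ and work with the norm
\[
|W|_\lambda^2\triangleq\|W\|_{L^2}^2+\lambda\|W_b\|_{H^{-1}}^2=\langle A_\lambda W,W\rangle,\qquad A_\lambda(k)\triangleq\diag(1,1+\lambda|k|^{-2}).
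\]
Let $\cV=\cV_{\delta,\lambda}$ be defined as $\cV_\delta$, with $|w|_\lambda$ in place of $\|w\|_{L^2}$. Set
\[
\kappa_\lambda\triangleq\inf_{k\neq0}|k|^2\,|\sD^{-1/2}A_\lambda(k)^{1/2}\sigma(k)|^{-2}.
\]

\begin{proposition}\label{onestep}
For $\kappa\in(0,\kappa_\lambda)$ there are $\delta,C,m>0$ and $\varrho\in(0,1)$ such that, for $t\in[1,2]$,
\[
\cV(U(t;x,\xi,\sigma h))^2\leq\varrho\,\cV(x)^2+\frac1{2\kappa}\|h\|_{L^2_t\HH}^2+C(1+\|\Xi\|_2)^m.
\]
\end{proposition}

\begin{proof}
Fix $\iota\in(0,1)$ with $(1-\iota)\kappa_\lambda>\kappa$. Write $x=w+y$ with $\|y\|_\cB\leq\delta$, and apply Proposition \ref{shadow} with $f=\sigma h$, $H=0$ and $M=1+\|\Xi\|_2$. Let $\mathcal D\triangleq\|A_\lambda^{1/2}\sD^{1/2}\nabla W\|_{L^2}^2$, so that $\mathcal D\geq\underline\nu|W|_\lambda^2$. By Remark \ref{structure},
\[
\partial_t|W|_\lambda^2+2\mathcal D\leq2\mathcal D^{1/2}\big(\kappa_\lambda^{-1/2}\|h\|_{L^2}+C\|e\|_{H^{-1}}\big).
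\]
Hence
\[
|W(t)|_\lambda^2\leq e^{-2\iota\underline\nu t}|W(0)|_\lambda^2+\frac{\big(\kappa_\lambda^{-1/2}\|h\|_{L^2_t\HH}+C\|e\|_{L^2_tH^{-1}}\big)^2}{2(1-\iota)}.
\]
Next, $U-W=(v-P_ty-W)+(X+Y+P_ty)$. For $t\geq1$ the last bracket has $\cC^{-\alpha}$-norm $\lesssim M$. Since $\alpha<\frac12$, its part above a frequency polynomial in $M$ has $\cB$-norm less than $\delta$. Thus, after enlarging $m$,
\begin{equation}\label{resplit}
U(t)=w'+y',\qquad\|y'\|_\cB<\delta,\qquad\|w'-W(t)\|_{L^2}\leq\varepsilon\Lambda+C_\varepsilon M^m.
\end{equation}
Together with \eqref{small}, this gives
\[
\cV(U(t))\leq\Big(e^{-2\iota\underline\nu}|w|_\lambda^2+\frac{\|h\|_{L^2_t\HH}^2}{2(1-\iota)\kappa_\lambda}\Big)^{1/2}+C\varepsilon\big(|w|_\lambda+\|h\|_{L^2_t\HH}\big)+C_\varepsilon M^m.
\]
We choose $\varepsilon$ small, square, and take the infimum over $w$.
\end{proof}

Let $t\geq1$ and $n=\lfloor t\rfloor$. Iterating by means of \eqref{flow}, we find that for almost every $\xi$ and all $h$,
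\[
\cV(U(t;x,\xi,\sigma h))^2\leq\varrho^n\cV(x)^2+\frac{\|h\|^2}{2\kappa}+K_n(\xi),\quad K_n\triangleq C\sum_{i<n}\varrho^{n-1-i}\big(1+\|\Xi(\vartheta_i\xi)\|_2\big)^m.
\]
The expectations $\mathbb{E}K_n$ are bounded. So $\mathbb{P}(K_n\leq C')\geq\frac12$ for some $C'$ independent of $n$.

Borell's inequality \cite{B75} states that a set of Gaussian measure at least $\frac12$, enlarged by the Cameron--Martin ball of radius $r$, has inner measure at least $1-e^{-r^2/2}$. By \eqref{shift}, it follows that
\[
\mathbb{P}\Big(\cV(U(t))^2>\varrho^n\cV(x)^2+C'+\frac{r^2}{2\kappa}\Big)\leq e^{-r^2/2}\qquad\forall\,r>0.
\]
As $\kappa<\kappa_\lambda$ was arbitrary, this proves the exponential bound in (1) for $\cV_{\delta,\lambda}$ and all $\kappa<\kappa_\lambda$.

By \eqref{flow} and \eqref{L4}, the quantities $\mathbb{E}\int_i^{i+1}\|U\|_{B^{-\alpha}_{4,\infty}}dt$ are bounded in $i$. The embedding $B^{-\alpha}_{4,\infty}\subset B^{-1/2}_{4,4}$ is compact, so the Krylov--Bogoliubov argument gives an invariant measure. For any invariant $\mu$ and any $R>0$,
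\[
\int e^{\kappa\cV^2}\wedge R\,d\mu\leq\int\big(Ce^{Ce^{-ct}\cV^2}\big)\wedge R\,d\mu.
\]
Letting $t\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{mumoment}
\int\exp(\kappa\cV_{1,\lambda}^2)\,d\mu<\infty\qquad\forall\,\kappa<\kappa_\lambda.
\end{equation}
The case $\lambda=0$ is (1).

\subsection{Proof of (2)}
We normalize total variation to be at most one. We use Harris' theorem in the following discrete-time form (see \cite[Theorem 1.5]{HMS11}). Suppose that $\mathcal P_1\cV^2\leq\varrho\cV^2+C$ with $\varrho<1$. Suppose also that for each $R$ there are $T\in\mathbb{N}$ and $p_0>0$ such that
\begin{equation}\label{overlap}
\|\mathcal P_T(x,\cdot)-\mathcal P_T(x',\cdot)\|_{\rm TV}\leq1-p_0\qquad\text{whenever }\cV(x),\cV(x')\leq R.
\end{equation}
Then (2) holds at integer times, and hence at all times by monotonicity. Take $\lambda=0$. The first hypothesis is Proposition \ref{onestep} with $h=0$. We verify \eqref{overlap} in two steps.

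\emph{Step 1: coupling near the origin.} We shift the noise, in the spirit of \cite{HM18}. Let $U=U(\cdot\,;0,\xi,0)$, and let $z$ be the maximal solution on $[0,1]$ of
\[
z=P_tx+\cI\big[B_s(U,z)+(1-t)B(z,z)\big].
\]
It is constructed as in Lemma \ref{local}, and it is adapted. Let $t_*$ be the first time at which $\|z\|_{S^4_t}=\iota$, with $t_*=1$ if there is none. Lemma \ref{linear} gives $\|z\|_{S^4_{t_*}}\leq C(\xi)\|x\|_\cB$, so $\mathbb{P}(t_*<1)\to0$ as $x\to0$.

Set $h\triangleq-\sigma^{-1}z1_{[0,t_*]}$. It is adapted and $\|h\|_{L^2\HH}\leq C\iota$. On $\{t_*=1\}$, the function $U+(1-t)z$ solves the system with initial value $x$ and force $\sigma h$. By Girsanov's theorem and Pinsker's inequality, the law of $\xi+h$ is equivalent to that of $\xi$, and within distance $C\iota$ of it. Hence \eqref{shift} gives
\[
\|\mathcal P_1(x,\cdot)-\mathcal P_1(0,\cdot)\|_{\rm TV}\leq C\iota+\mathbb{P}(t_*<1).
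\]
Choosing first $\iota$ and then $r_0>0$ small, we make this at most $\frac14$ for $\|x\|_\cB\leq r_0$.

\emph{Step 2: reaching the origin.} Let $\cV(x)\leq R$ and $r>0$. By Proposition \ref{shadow}, the solution with $\Xi=0$ is bounded in $S^4_1$, and at time one in $\HH$, in terms of $R$ alone. Its energy then decays exponentially. So its $\cB$-norm is at most $r/2$ at an integer time $T_0=T_0(R,r)$. By Lemma \ref{local}(2), there is $\epsilon=\epsilon(R,r)$ such that $\|U(T_0;x,\xi,0)\|_\cB\leq r$ on the event $\{\|\Xi\|_{T_0}<\epsilon\}$. This event has probability $p_1>0$ by Proposition \ref{noise}.

Taking $r=r_0$ gives \eqref{overlap} with $T=T_0+1$ and $p_0=p_1/2$. This proves (2). Step 2 also shows that $0$ belongs to the support of $\mu$.

\subsection{Proof of (3)}
For $\sigma=\Id$ and large $\lambda$ we have $\kappa_\lambda=\nu_b/(1+\lambda)$. Moreover, $\sqrt{1+\lambda}\,\|b\|_{H^{-1}}\leq\cV_{1,\lambda}(U)+C_\lambda$. So \eqref{mumoment} gives finiteness for $\kappa<\nu_b$.

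For the converse, we pump energy into the lowest magnetic modes. Let $\Pi$ be the orthogonal projection onto pairs $(0,b)$ with spectrum in $\{|k|=1\}$. The form
\[
\mathfrak q(W)\triangleq\|W\|_{L^2}^2-\|W_b\|_{H^{-1}}^2\approx\|(1-\Pi)W\|_{L^2}^2
\]
is conserved by the nonlinearity, and it is unaffected by forces in the range of $\Pi$. Fix a small $\iota>0$, and take $\delta$ from Proposition \ref{shadow} with $\varepsilon=\iota^3$. Let $K=C_\varepsilon(1+\|\Xi\|_2)^m$ dominate $1+\|\Xi\|_2$ and the constants in \eqref{small} and \eqref{resplit}. Define the open set
\[
\cG(R)\triangleq\big\{w+y:\ \|y\|_\cB<\delta,\ \mathfrak q(w)^{1/2}\leq\iota^2R,\ \big|\|\Pi w\|_{L^2}-R\big|\leq\iota R\big\}.
\]

\begin{proposition}\label{pump}
If $\iota$ is small, the following holds. Suppose that $x\in\cG(R)$, $K\leq\iota^3R$, and $U=U(\cdot\,;x,\xi,f)$, where
\[
f(t)=2\nu_bRe^{\nu_bt}\,\frac{\Pi U(t)}{\|\Pi U(t)\|_{L^2}}\qquad\text{on }[0,1],
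\]
with $0/0\triangleq0$. Then $U(1)\in\cG(e^{\nu_b}R)$.
\end{proposition}

\begin{proof}
Constants here do not depend on $\iota$. Since $\Lambda\lesssim R$, the left side of \eqref{small} is $O(\iota^3R)$, and so is $\|\Pi(U-W)\|_{L^2}$. The balance law for $\mathfrak q$ gives
\[
\partial_t\mathfrak q(W)+\underline\nu\|\nabla(1-\Pi)W\|_{L^2}^2\leq2\|e\|_{H^{-1}}\|\nabla(1-\Pi)W\|_{L^2}.
\]
Hence $\mathfrak q(W)^{1/2}\leq(1+C\iota)\iota^2R$ on $[0,1]$. In particular, the numbers $z\triangleq\|W_b\|_{H^{-1}}$, $\|W_b\|_{L^2}$, $\|\Pi W\|_{L^2}$ and $\|\Pi U\|_{L^2}$ differ by $O(\iota^2R)$.

The balance law for the potential is
\[
z\,\partial_tz=-\nu_b\|W_b\|_{L^2}^2+\langle f,W\rangle+\langle e_b,W_b\rangle_{H^{-1}}.
\]
As long as $z\geq R/2$, it gives
\[
\partial_tz=-\nu_bz+2\nu_bRe^{\nu_bt}+O\big(\iota^2R+\|e\|_{H^{-1}}\big).
\]
The function $Re^{\nu_bt}$ solves this equation without the error term. So $|z-Re^{\nu_bt}|\leq(1+C\iota)\iota R$, and by continuity this holds on all of $[0,1]$. We conclude by \eqref{resplit}, taking $\iota$ so small that $1+C\iota\leq e^{\nu_b}$.
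\end{proof}

Let $R_n\triangleq R_0e^{\nu_bn}$, with $R_0$ so large that $\sum_{i\geq0}\mathbb{P}(K>\iota^3R_i)\leq\iota$. For $x\in\cG(R_0)$ let $U=U(\cdot\,;x,\xi,0)$. Define $f$ on $[0,n]$ by the formula of Proposition \ref{pump} with $R=R_0$. Then $f$ is adapted and $\frac12\|f\|^2_{L^2\HH}\leq\nu_bR_n^2$.

By Girsanov's theorem, $\xi-f$ is a white noise under an equivalent measure $\mathbb{Q}$, whose entropy relative to $\mathbb{P}$ is at most $\nu_bR_n^2$. By \eqref{shift}, \eqref{flow} and Proposition \ref{pump}, the event $\mathcal A\triangleq\{U(n)\in\cG(R_n)\}$ satisfies $\mathbb{Q}(\mathcal A)\geq1-\iota$. The entropy inequality gives $\mathbb{Q}(\mathcal A)\ln(1/\mathbb{P}(\mathcal A))\leq\nu_bR_n^2+\ln2$. By invariance,
\[
\mu(\cG(R_n))\geq\mu(\cG(R_0))\exp\Big(-\frac{\nu_bR_n^2+\ln2}{1-\iota}\Big).
\]
On $\cG(R_n)$ we have $\|b\|_{H^{-1}}\geq(1-\iota)R_n-C$. Since $\iota$ is arbitrary, it remains to show that $\mu(\cG(R_0))>0$.

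Take $w=\Pi w$ of norm $R_0$. The path $tw$ solves the noiseless system with a smooth force $h$. By Lemma \ref{local}(2), $U(1;x,\xi,h)\in\cG(R_0)$ when $\|x\|_\cB$ and $\|\Xi\|_1$ are small. Proposition \ref{noise}, \eqref{shift} and the Cameron--Martin theorem give $\mathcal P_1(x,\cG(R_0))>0$ for $x$ near $0$. As $0$ is in the support of $\mu$, the proof of Theorem \ref{ergodic} is complete.

\section{Proof of Theorem \ref{sharp}}\label{s6}
Fix $T>0$ and $U^{\rm in}=(0,(0,\sin x_1))$, and let $\cJ U\triangleq(\partial_1b,0)$. For finitely supported $\sigma$ and $c\in\mathbb{R}$, let $U[\sigma,c]$ solve
\[
LU=B(U,U)+c\cJ U+\sigma\xi,\qquad U(0)=U^{\rm in}.
\]
Since $\cJ$ is of first order, the classical energy method shows that this solution is global and smooth in space. Define
\[
\sigma_N^\pm(k)\triangleq|k|^{1/2}1_{\{N<|k|\leq2N\}}\begin{pmatrix}1&0\\ \pm ik_1/|k|&0\end{pmatrix},\qquad c_*\triangleq\frac{\pi\ln2}{4\nu_u\nu_b}.
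\]

\begin{proposition}\label{shell}
As $N\to\infty$, $U[\sigma+\sigma_N^\pm,c]\to U[\sigma,c\mp c_*]$ in $L^2_T\cC^{-1}$, in probability.
\end{proposition}

\begin{proof}
Let $\cL_N$ be a smooth Fourier cutoff that equals one for $|k|\leq N/8$ and zero for $|k|\geq N/4$. Write $g^\cL\triangleq\cL_Ng$ and $g^\cH\triangleq g-g^\cL$. In this proof,
\begin{gather*}
X\triangleq\cI(\sigma_N^\pm\xi),\qquad Y\triangleq\cI B(X,X),\qquad Z\triangleq\cI[B_s(X,Y)+c\cJ X],\\
\cK g\triangleq\cI B_s(X,g),\qquad F\triangleq P_tU^{\rm in}+\cI(\sigma\xi).
\end{gather*}
Then $U[\sigma+\sigma^\pm_N,c]=X+Y+v$, where
\begin{equation}\label{vN}
v=F+Z+\cK v+\cI\big[B(Y+v,Y+v)+c\cJ(Y+v)\big].
\end{equation}
For a constant pair $\mathsf e=(\mathsf u,\mathsf b)\in\mathbb{R}^4$, set $\Theta(\mathsf e)\triangleq Q_s(X,\cK\mathsf e)$, which is linear in $\mathsf e$. We write $O(N^{a+})$ for a random variable whose $L^q(\Omega)$-norm is $\lesssim N^{a+\kappa}$ for all $q<\infty$ and $\kappa>0$. We shall use
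\begin{equation}\label{gain}
\|(\cI\PL\divergence g)^\cH\|_{L^\infty_TL^p}\lesssim N^{-1}\|g\|_{L^\infty_TL^p},\qquad p\in\{2,\infty\}.
\end{equation}

\emph{Step 1: fluctuations.} For every $\theta<\frac12$ we have $[\sigma_N^\pm]_\theta\lesssim N^{1/2-\theta}$. The multilinear estimates \eqref{multi} therefore show that $LZ=O(N^{0+})$ in $L^q_T\cC^{-3/2}$ for all $q<\infty$, and that in $L^\infty_{T,x}$,
\[
X=O(N^{\frac12+}),\qquad Y=O(N^{0+}),\qquad Z^\cH,\ \cK\mathsf e=O(N^{-\frac12+}).
\]
Let $D_h$ be the derivative with respect to $\xi$ in a direction $h$ of unit norm in $L^2(\mathbb{R}_+;\HH)$. Then $\|D_hX\|_{L^\infty_TL^2}\lesssim N^{-1/2}$ and $\|D_hX\|_{L^2_{T,x}}\lesssim N^{-3/2}$. The linear energy estimate and \eqref{gain} give, successively and uniformly in $h$,
\begin{gather*}
\|D_hY\|_{L^\infty_TL^2}=O(N^{-1+}),\qquad\|D_hLZ\|_{L^\infty_TH^{-1}}=O(N^{-\frac12+}),\\
\|D_hZ^\cH\|_{L^\infty_TL^2}+\|D_h\cK\mathsf e\|_{L^\infty_TL^2}=O(N^{-\frac32+}).
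\end{gather*}
Let $A$ be one of $Y$, $Q(Y,Y)$, $Q_s(X,Z^\cH)$ and $\Theta(\mathsf e)$. Then $A=O(N^{0+})$ in $L^\infty_{T,x}$, and $D_hA=O(N^{-1+})$ in $L^\infty_TL^2$. Apply the Poincar\'e inequality \eqref{poincare} to each Fourier coefficient. It shows that $A-\mathbb{E}A$ and $LZ$ decay like a power of $N$ in $L^2(\Omega\times[0,T];H^{-3})$. By interpolation, for all $q<\infty$,
\begin{equation}\label{fluct}
A-\mathbb{E}A\to0\ \text{ in }L^q(\Omega;L^q_T\cC^{-1/8}),\qquad LZ\to0\ \text{ in }L^q(\Omega;L^q_T\cC^{-5/3}).
\end{equation}
Here $\mathbb{E}A$ is constant in $x$, and $\mathbb{E}Y=\mathbb{E}LZ=0$, by translation invariance.

\emph{Step 2: the mean stress.} Let $X^\epsilon$ solve $LX^\epsilon=\epsilon B(\mathsf e,X^\epsilon)+\sigma_N^\pm\xi$ with $X^\epsilon(0)=0$. Since $B(X,\mathsf e)=0$, we have $\Theta(\mathsf e)=\partial_\epsilon Q(X^\epsilon,X^\epsilon)|_{\epsilon=0}$. Write $\hat X^\epsilon(k)=(u_k,b_k)\,ik^\perp/|k|$. The magnetic component of $\mathbb{E}Q(X^\epsilon,X^\epsilon)$ vanishes, because the terms $k$ and $-k$ cancel. The velocity component is
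\[
\sum_k\frac{k^\perp\otimes k^\perp}{|k|^2}\big(\mathbb{E}|u_k|^2-\mathbb{E}|b_k|^2\big).
\]
Let $d_k\triangleq\operatorname{Re}\mathbb{E}[ib_k\bar u_k]$. For $N<|k|\leq2N$, It\^o's formula gives
\begin{align*}
\partial_t\mathbb{E}|u_k|^2&=-2\nu_u|k|^2\mathbb{E}|u_k|^2+2\epsilon(k\cdot\mathsf b)d_k+|k|,\\
\partial_t\mathbb{E}|b_k|^2&=-2\nu_b|k|^2\mathbb{E}|b_k|^2-2\epsilon(k\cdot\mathsf b)d_k+k_1^2/|k|,
\end{align*}
and at $\epsilon=0$,
\[
d_k=\mp\frac{k_1}{(\nu_u+\nu_b)|k|^2}\big(1-e^{-(\nu_u+\nu_b)|k|^2t}\big).
\]
It follows that
\[
\partial_\epsilon\big(\mathbb{E}|u_k|^2-\mathbb{E}|b_k|^2\big)\big|_{\epsilon=0}=\mp\frac{k_1(k\cdot\mathsf b)}{\nu_u\nu_b|k|^4}\big(1+O(e^{-\underline\nu N^2t})\big).
\]
So the velocity component of $\mathbb{E}\Theta(\mathsf e)$ is a Riemann sum. It converges boundedly, for each $t>0$, to
\[
\mp\frac{\ln2}{\nu_u\nu_b}\int_{S^1}\omega^\perp\otimes\omega^\perp\,\omega_1(\omega\cdot\mathsf b)\,d\omega=\pm c_*\big((1,0)\otimes\mathsf b+\mathsf b\otimes(1,0)-3\mathsf b_1\Id\big).
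\]
Denote the limit of $\mathbb{E}\Theta(\mathsf e)$ by $\bar\Theta(\mathsf e)$. For every solenoidal $g$,
\begin{equation}\label{mean}
-\PL\divergence\bar\Theta(g)=\mp c_*\cJ g.
\end{equation}

\emph{Step 3: passage to the limit.} Let $\cY$ be the parabolic H\"older space of order $\frac14$, so that $\cI$ maps $L^{24}_T\cC^{-5/3}$ into $\cY$. Let $\bar U\triangleq U[\sigma,c\mp c_*]$, and take $N$ so large that $F=F^\cL$. Let $T_N\leq T$ be the largest time such that
\[
\|v^\cL-\bar U\|_\cY\leq1\quad\text{and}\quad\|v^\cH\|_{L^\infty}\leq1\qquad\text{on }[0,T_N].
\]
These norms are continuous in the length of the interval, because the functions are smooth in $x$ and $\frac13$-H\"older in $t$. We work on $[0,T_N]$ and allow constants to depend on $\|\bar U\|_\cY$. The symbol $o(1)$ refers to convergence in probability.

The spectrum of $\cK v^\cL$ lies in $\{\frac34N\leq|k|\leq\frac94N\}$. Hence \eqref{vN} and \eqref{gain} give $v^\cH=O(N^{-1/2+})$ in $L^\infty$. Inserting this bound in \eqref{vN} once more gives
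\begin{equation}\label{vH}
v^\cH=Z^\cH+\cK v^\cL+O(N^{-1+})\qquad\text{in }L^\infty.
\end{equation}
On the annulus above, $P_t\PL\divergence$ has a kernel bounded by $CN^3e^{-N^2t/C}(1+N|x|)^{-4}$. We may therefore freeze $v^\cL$ at $(t,x)$, using its H\"older continuity:
\[
\cK v^\cL(t,x)=(\cK\mathsf e)(t,x)\big|_{\mathsf e=v^\cL(t,x)}+O(N^{-\frac34+}).
\]
Together with \eqref{vH}, this gives
\[
Q_s(X,v^\cH)=Q_s(X,Z^\cH)+\Theta(v^\cL)+O(N^{-\frac14+})\qquad\text{in }L^\infty.
\]
Multiplication by $v^\cL\in\cC^{1/4}$ is bounded on $\cC^{-1/8}$. So \eqref{fluct} and \eqref{mean} imply that $\cK v^\cH=\mp c_*\cI\cJ v^\cL+o(1)$ in $\cY$. By \eqref{fluct} and the bound on $v^\cH$, the term $Z$ is $o(1)$ in $\cY$, and so is every part of the last term of \eqref{vN} that contains $Y$ or $v^\cH$. Also, $1-\cL_N$ tends to zero as an operator from $\cC^{-1}$ to $\cC^{-5/3}$. Applying $\cL_N$ to \eqref{vN}, we conclude that
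\[
v^\cL=F+\cI\big[B(v^\cL,v^\cL)+(c\mp c_*)\cJ v^\cL\big]+o(1)\qquad\text{in }\cY.
\]
This is the equation of $\bar U$, up to the error term. Gronwall's inequality with kernel $t^{-1/2}$ gives $v^\cL-\bar U=o(1)$ in $L^\infty$, and then in $\cY$. Hence $\mathbb{P}(T_N=T)\to1$. Since $X$, $Y$ and $v^\cH$ tend to zero in $L^2_T\cC^{-1}$, the proposition follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{sharp}]
Let $\varphi\triangleq((0,\cos x_1),0)$ and $\ell[\sigma,c]\triangleq\int_0^T\langle U[\sigma,c],\varphi\rangle\,dt$. The solution $U[0,c]$ is the shear flow
\[
b=e^{-\nu_bt}(0,\sin x_1),\qquad u=c\,(0,\cos x_1)\int_0^te^{-\nu_u(t-s)-\nu_bs}\,ds.
\]
So $\ell[0,0]=0$ and $d\triangleq\ell[0,c_*]>0$.

Set $\sigma_{(0)}\triangleq0$ and $\sigma_{(m)}\triangleq\sigma_{(m-1)}+\sigma^\pm_{M_m}$, with the sign of $(-1)^m$. By Proposition \ref{shell}, we can choose integers $M_m>2M_{m-1}$ inductively so that, for all $c\in\{0,\pm c_*\}$,
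\[
\mathbb{P}\Big(\big|\ell[\sigma_{(m)},c]-\ell[\sigma_{(m-1)},c-(-1)^mc_*]\big|>2^{-m-2}d\Big)\leq2^{-m-2}.
\]
Start from $\ell[\sigma_{(m)},0]$ and remove the shells one at a time. The parameter $c$ stays in $\{0,\pm c_*\}$, and ends at $0$ for even $m$ and at $c_*$ for odd $m$. Thus, with probability at least $\frac34$, the variable $\ell[\sigma_{(m)},0]$ is within $d/4$ of $0$ for even $m$, and within $d/4$ of $d$ for odd $m$. These variables do not converge in law. The multiplier $\sigma\triangleq\lim_m\sigma_{(m)}$ satisfies $[\sigma]_{1/2}\leq\sqrt2$, and $\sigma^n=\sigma_{(m)}$ for $n=2M_m$.
\end{proof}

\section{Appendix}
\subsection{Proof of Lemmas \ref{linear} and \ref{local}}
We follow the $L^r_tL^p_x$ method of \cite{FJR72}. We claim that
\begin{align}
\|\cI B(A,z)\|_{E^p_T\cap C_T\cB_p}+\|\cI B(z,A)\|_{E^p_T\cap C_T\cB_p}&\lesssim\|A\|_{S^q_T}\|z\|_{S^p_T},\label{bil1}\\
\|\cI B_s(X,z)\|_{E^p_T\cap C_T\cB_p}&\lesssim\|X\|_{C_T\cC^{-\alpha}}\|z\|_{E^p_T},\label{bil2}
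\end{align}
and that the $E^p_T$-bound in \eqref{bil2} carries a positive power of $T$.

In \eqref{bil1} the product lies in $L^\rho_TL^m$, where $\frac1m=\frac1p+\frac1q=1-\frac1\rho$. By \eqref{heat}, $P_t\PL\divergence$ maps $L^m$ to $L^p$ with norm $\lesssim t^{-\frac12-\frac1q}$. The Hardy--Littlewood--Sobolev inequality then gives the $S^p_T$-bound. The same operator maps $L^m$ to $B^\beta_{p,2}$ with norm $\lesssim t^{-\frac{1+\beta}2-\frac1q}$. This kernel lies in $L^l_T$ for $\frac1l=\frac34+\frac1q$, and Young's inequality gives the $L^{s_p}_TB^\beta_{p,2}$-bound.

In \eqref{bil2} the product lies in $L^{s_p}_TB^{-\alpha}_{p,\infty}$, by \eqref{bony}. The two kernels are now $t^{-(1+\alpha)/2}\in L^{4/3}_T$ and $t^{-(1+\alpha+\beta)/2}\in L^1_T$. Young's inequality gives the $E^p_T$-bound, with a positive power of $T$.

To bound the $\cB_p$-norm at time $t$, switch off the source after $t$, apply the $S^p$-bound on $[t,t+1]$, and use \eqref{trace}. Continuity in time follows by approximating the source by smooth functions, after a slight increase of $\alpha$.

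Now divide $[0,T]$ into intervals that are short and on which the $S^q$-norms of $A,A'$ are small. Their number depends only on the stated bounds. On each interval the linear equation is solved by contraction in $E^p$, or in $E^p\cap E^{p'}$, once the contribution of the earlier intervals is included in $F$. This proves Lemma \ref{linear}.

On a short interval $\|F\|_{E^p}+\|Y\|_{S^p}$ is small, so \eqref{bil1}--\eqref{bil2} solve \eqref{rem} by contraction. The difference $z=v-v'$ of two solutions satisfies the equation of Lemma \ref{linear} with $A=Y+v$, $A'=Y'+v'$, and free term
\[
F-F'+\cI\big[B_s(X-X',v')+B(A,Y-Y')+B(Y-Y',A')\big].
\]
This gives uniqueness. If the $S^p$-norm of $v$ stays bounded, then \eqref{aslinear} and Lemma \ref{linear} bound its $E^p$-norm, and the contraction argument continues the solution. This proves (1). The equation for $z$ and \eqref{bil1}--\eqref{bil2} give the estimate in (2) as long as $\|z\|_{S^p}\leq1$. For small $\iota$, a continuity argument and (1) extend it to $[0,T]$.

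\subsection{Proof of Proposition \ref{noise}}
As in \cite{LOTT24}, we use the Gaussian Poincar\'e inequality
\begin{equation}\label{poincare}
\operatorname{Var}G\leq\mathbb{E}\sup_{\|h\|_{L^2\HH}\leq1}|D_hG|^2.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be finitely supported with $[\sigma_i]_\theta\leq1$. Set $X_i\triangleq\cI(\sigma_i\xi)$ and $Y_{23}\triangleq\cI B(X_2,X_3)$. We claim that for all $q<\infty$ and all $\theta<\alpha<\beta<\frac12$, the variables
\begin{equation}\label{multi}
\begin{gathered}
\|X_1\|_{C_T\cC^{-\alpha}\cap C^\beta_T\cC^{-\alpha-2\beta}},\qquad\|B(X_2,X_3)\|_{L^q_T\cC^{-1-2\alpha}},\\
\|Y_{23}\|_{L^\infty_{T,x}},\qquad\|B_s(X_1,Y_{23})\|_{L^q_T\cC^{-1-\alpha}}
\end{gathered}
\end{equation}
are bounded in $L^q(\Omega)$, uniformly in the $\sigma_i$.

The dyadic blocks $\Delta_j$ satisfy
\[
\mathbb{E}|\Delta_j(X_1(t,x)-X_1(s,x))|^2\lesssim2^{2j\theta}\min\{1,4^j|t-s|\}.
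\]
Kolmogorov's criterion and Besov embedding give the first bound.

Let $m=2/\alpha$. For $\|h\|\leq1$, the derivative $D_hX_i=\cI(\sigma_ih)$ is bounded in $C_TH^{1-\alpha}\subset C_TL^m$. By \eqref{bony} and the embedding $B^{1-2\alpha}_{2,\infty}\subset B^{-\alpha}_{m,\infty}$,
\begin{equation}\label{DQ}
\|D_hQ(X_2,X_3)\|_{L^\infty_TB^{-\alpha}_{m,\infty}}\lesssim\|(X_2,X_3)\|_{C_T\cC^{-\alpha}}.
\end{equation}
We have $\mathbb{E}B(X_2,X_3)=0$, because $\mathbb{E}Q(X_2,X_3)$ is constant in $x$. Since $B^{-\alpha}_{m,\infty}\subset\cC^{-2\alpha}$, \eqref{poincare} gives
\[
\|\Delta_jB(X_2,X_3)(t,x)\|_{L^2(\Omega)}\lesssim2^{j(1+2\alpha)}.
\]
All moments are equivalent in a Wiener chaos of finite order, and $\alpha>\theta$ is arbitrary. This proves the second bound, and the Schauder estimates give the third.

By \eqref{DQ}, the norm of $D_hY_{23}$ in $L^\infty_TB^{1-\alpha}_{m,\infty}\subset L^\infty_{T,x}$ is controlled by $\|(X_2,X_3)\|_{C_T\cC^{-\alpha}}$. Now \eqref{bony} and the embeddings $B^{1-2\alpha}_{m,\infty}\subset L^m\subset\cC^{-\alpha}$ give
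\[
\|D_hQ_s(X_1,Y_{23})\|_{L^\infty_T\cC^{-\alpha}}\lesssim\|Y_{23}\|_{L^\infty_{T,x}}+\|(X_1,X_2,X_3)\|^2_{C_T\cC^{-\alpha}}.
\]
The fourth bound follows in the same way as the second.

Apply \eqref{multi} with some $\theta'$ slightly larger than $\theta$. By multilinearity and the Schauder estimates, the map $\sigma\mapsto\Xi[\sigma]$ is Lipschitz from $[\cdot]_{\theta'}$-bounded sets into $L^q(\Omega;\|\cdot\|_T)$. We have $[\sigma-\sigma^n]_{\theta'}\lesssim n^{\theta-\theta'}$. So $\Xi[\sigma^n]$ converges in every $L^q(\Omega)$ at a polynomial rate, and almost surely by the Borel--Cantelli lemma. Countably many $T,\alpha,\beta$ suffice, which gives a single null set. Pointwise convergence with $[\sigma_m]_\theta$ bounded implies $[\sigma_m-\sigma]_{\theta'}\to0$, and this gives the last assertion.

Finally, let $\Xi''=(X'',Y'',Z'')\triangleq\Xi[\sigma-\sigma^n]$ and $X'\triangleq\cI(\sigma^n\xi)$. They are independent. Fix $n$ so that $\mathbb{P}(\|\Xi''\|_T<\epsilon/2)>0$. We have
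\[
Y-Y''=\cI[B(X',X)+B(X'',X')],\qquad Z-Z''=\cI[B_s(X,Y-Y'')+B_s(X',Y'')].
\]
All these products are covered by \eqref{bony}, since $X'$ is smooth in space and $Y-Y''\in L^\infty_T\cC^{1-\alpha}$. On the event $\{\|\Xi''\|_T<\epsilon/2\}$, we therefore have $\|\Xi-\Xi''\|_T<\epsilon/2$ whenever $\|X'\|_{C^\beta_TC^1}$ is below a deterministic threshold. The latter event has positive probability, because $X'$ is a centered Gaussian variable in a separable subspace of $C^\beta_TC^1$. Hence $\mathbb{P}(\|\Xi\|_T<\epsilon)>0$.

\end{document}
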